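\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\PP}{\mathcal{PP}}
\newcommand{\Row}{\mathrm{Row}}
\newcommand{\Pro}{\mathrm{Pr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\lead}{\operatorname{lt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\ucup}{\mathrm{cup}}
\newcommand{\ucap}{\mathrm{cap}}
\newcommand{\two}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}

\title[Cyclic Sieving via a Deformed Rotation]{Cyclic Sieving for Staircase Plane Partitions \\ via a Deformed Rotation}
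\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hopkins, Kim, and Pfannerer used crystals and electrical networks to establish cyclic sieving for rowmotion on staircase plane partitions of height two. We give a short proof by linear algebra, which works for every height. We write down a weighted rotation of sign matrices that depends on a parameter~$t$. On a suitable subspace it becomes promotion at $t=0$, and a scalar times an element of the symplectic group at $t=-\sqrt{-1}$. Since it has finite order, the traces of its powers do not depend on~$t$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a finite poset $P$, write $\PP^m(P)$ for the set of order-preserving maps from $P$ to $\{0,\dots,m\}$, the \dfn{$P$-partitions of height $m$}. Their number $\Omega_P(m)$ is a polynomial in $m$. They are permuted by \dfn{rowmotion}, the piecewise-linear map $\Row$ of Einstein and Propp~\cite{EP}.

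Let a cyclic group $\langle g\rangle$ of order $N$ act on a finite set. Following~\cite{RSW}, we call $f(q)$ a \dfn{cyclic sieving polynomial} for the action if $\#\Fix(g^k)=f(e^{2\pi\ii k/N})$ for all $k$, where $\ii=\sqrt{-1}$. Hopkins predicted that a product formula for $\Omega_P(m)$ gives rise to such a polynomial for rowmotion.

\begin{conj}[{\cite{Hop}}]\label{conj:main}
Let $P$ be graded of rank $d$. If all roots of $\Omega_P$ are integers, put $\kappa=1$. Otherwise put $\kappa=2$, and assume that the roots lie in $\frac12\mathbb Z$ and that $P$ has an automorphism of order two. Then for each $m\ge1$ the product
\[
\Omega_P(m;q)=\prod_\alpha\frac{1-q^{\kappa(m-\alpha)}}{1-q^{-\kappa\alpha}}
\]
over the multiset of roots lies in $\mathbb Z_{\ge0}[q]$. Moreover, rowmotion generates an action of $\mathbb Z/\kappa(d+2)\mathbb Z$ on $\PP^m(P)$ with this cyclic sieving polynomial.
\end{conj}

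At height one the conjecture holds for root posets~\cite{AST} and minuscule posets~\cite{RS}. At every height it holds for rectangles~\cite{Rho} and trapezoids~\cite{JL}. For recent progress on minuscule posets at larger heights, see~\cite{Rush}.

Our subject is the \dfn{staircase} $\delta_{n-1}=(n-1,n-2,\dots,1)$. Proctor~\cite{Pro88,Pro90} showed that
\begin{equation}\label{eq:count}
\#\PP^m(\delta_{n-1})=\prod_{1\le i\le j\le n-1}\frac{i+j+2m}{i+j},
\end{equation}
so the conjecture concerns the group $\mathbb Z/2n\mathbb Z$ and the product\footnote{For the one-box staircase, $n=2$, the conjecture has $\kappa=1$. It follows from Theorem~\ref{thm:main} on replacing $q^2$ by~$q$.}
\[
\Omega(q):=\prod_{1\le i\le j\le n-1}\frac{1-q^{i+j+2m}}{1-q^{i+j}}.
\]
This case was also conjectured by Pappe, Pfannerer, Schilling, and Simone~\cite[Conjecture~4.23]{PPSS}. We prove it in full.

\begin{thm}\label{thm:main}
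Let $n\ge2$, $m\ge1$, and $\zeta=e^{\pi\ii/n}$. Then $\Omega(q)\in\mathbb Z_{\ge0}[q]$, and for every $k\ge0$ the number of elements of $\PP^m(\delta_{n-1})$ fixed by $\Row^k$ is $\Omega(\zeta^k)$. In particular, $\Row^{2n}$ is the identity.
\end{thm}

The case $m=2$ is the main theorem of Hopkins, Kim, and Pfannerer~\cite{HKP}. To our knowledge the cases $m\ge3$ are new. The proof in~\cite{HKP} turns promotion into rotation of $3$-noncrossing matchings, by way of the commutor for spin crystals~\cite{PPSS}, the isomorphism $B_2\cong C_2$, and the equivariance of Sundaram's bijection~\cite{PRW}. It then uses the identification of the space of electrical networks with a Lagrangian Grassmannian~\cite{Lam,BGKT}, and the bush basis of Gao, Lam, and Xu~\cite{GLX}. A second proof, outlined in~\cite[\S1]{HKP}, replaces the electrical networks by Westbury's theorem on invariant tensors~\cite{Wes16}, which rests on Lusztig's based modules, and by formulas of Rubey--Westbury~\cite{RW} and Krattenthaler~\cite{Kra}.

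We use none of these results. Our only inputs are the count~\eqref{eq:count} and two textbook facts about the symplectic group~\cite{FH}: Weyl's character formula, and the irreducibility of a finite-dimensional module generated by a highest weight vector.

The saving comes from not looking for a basis that the cyclic action permutes. To count fixed points it is enough to have a matrix of finite order that \emph{degenerates} to the permutation matrix. We define a space $I$ over $\CC(t)$ and a weighted rotation $c\colon I\to I$ with $c^{2n}=1$. The trace of $c^k$ is a sum of roots of unity, hence a constant, and we evaluate it twice:
\[
\#\Fix(\Row^k)\ \overset{t=0}{=}\ \tr(c^k\mid I)\ \overset{t=-\ii}{=}\ \Omega(\zeta^k).
\]

Section~\ref{sec:background} gives a criterion for recognizing promotion. Section~\ref{sec:rotation} defines $I$ and $c$ and treats $t=0$. Section~\ref{sec:symplectic} treats $t=-\ii$ and finishes the proof. Section~\ref{sec:future} raises two questions.

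\begin{remark}\label{rem:credit}
Several ingredients are borrowed, although we prove all that we need of them. The idea of interpolating to promotion through matrices of finite order is due to Westbury~\cite{Wes19}, who applied it to rectangular standard tableaux using Hecke algebras. Up to conventions, $I$ is the space of invariants in a tensor power of the quantum spin representation of $\mathfrak{so}_{2m+1}$. We describe it through Temperley--Lieb vectors as in~\cite{FK}. The limit $t\to0$ is Kashiwara's crystal limit~\cite{Kas}, and Lemma~\ref{lem:lead} is an elementary substitute for the spin case of~\cite{Wes16}. The operators $C_j$ of Section~\ref{sec:symplectic} are those of Wenzl~\cite{Wen}, up to conventions and an additive constant. At $t=-\ii$ they become a version of the electrical generators of the symplectic Lie algebra found by Lam and Pylyavskyy~\cite{LP}. The count of peaks and valleys in Lemma~\ref{lem:local} and the closing character evaluation follow~\cite{HKP}.
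\end{remark}

\section{Combinatorial background}\label{sec:background}

Fix $n\ge2$ and $m\ge1$, and put $N=2n$.

\subsection{Toggles, rowmotion and promotion}

Draw the box in row $i$ and column $i'$ of $\delta_{n-1}$ as a diamond with center $(j,h)=(n+i'-i,\,n+1-i-i')$ and corners $(j\pm1,h)$ and $(j,h\pm1)$. The centers are the lattice points with $j+h$ odd and $1\le h<\min(j,N-j)$. An element of $\PP^m(\delta_{n-1})$, or \dfn{staircase plane partition}, fills the boxes with numbers from $\{0,\dots,m\}$ that weakly increase upward.

Given a box, let $u$ be the least entry of its upper neighbors $(j\pm1,h+1)$, and let $\ell$ be the greatest entry of its lower neighbors $(j\pm1,h-1)$. Missing upper neighbors count as $m$ and missing lower neighbors as $0$. The \dfn{toggle} at the box replaces its entry $x$ by $u+\ell-x$. Toggles at non-neighboring boxes commute. Let $R_h$ toggle all boxes centered at height $h$, and let $F_j$ toggle all boxes centered at abscissa $j$, so that $F_1$ and $F_{N-1}$ are trivial. Composing from right to left, \dfn{rowmotion} and \dfn{promotion} are
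\[
\Row=R_1R_2\cdots R_{n-1},\qquad \Pro=F_{N-1}\cdots F_2F_1.
\]

\begin{lemma}[{Striker--Williams~\cite{SW}}]\label{lem:conj}
$\Row$ and $\Pro$ are conjugate.
\end{lemma}

\begin{proof}
Suppose that $g_1,\dots,g_s$ are group elements that commute unless their indices are adjacent. A product using each of them once depends only on the relative order of each pair $g_i,g_{i+1}$. For a given $i$ it equals $AB$ or $BA$, where $A$ collects $g_1,\dots,g_i$ and $B$ collects the rest. These two elements are conjugate and differ only in the order of that pair. So all such products are conjugate. Since $j+h$ is odd for every box, $\Row$ and $\Pro$ are both conjugate to
\[
\prod_{h\text{ odd}}R_h\prod_{h\text{ even}}R_h=\prod_{j\text{ even}}F_j\prod_{j\text{ odd}}F_j.\qedhere
\]
\end{proof}

\subsection{Fans of Dyck paths}

A \dfn{Dyck path} goes from $(0,0)$ to $(N,0)$ by steps $(1,\pm1)$ and never has negative height. Given a plane partition, let path $r$, for $1\le r\le m$, be the Dyck path that has below it exactly the boxes with entry at most $m-r$. This identifies $\PP^m(\delta_{n-1})$ with the set $\mathcal D$ of \dfn{fans}, that is, $m$-tuples of Dyck paths each weakly above the next. The entry of a box is the number of paths passing below it.

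A \dfn{letter} is a column vector $a\in\{\pm1\}^m$, so a word of length $N$ is an $m\times N$ sign matrix. We record a fan as the word $w=w_1\cdots w_N$ whose $r$th row lists the steps of path~$r$. Its \dfn{height vectors} $\mu^j(w)=w_1+\dots+w_j$ are \dfn{dominant}, meaning weakly decreasing and nonnegative.

For $y,z\in\mathbb Z^m$, write $y\succeq z$ if every partial sum $\sum_{i\le r}(y_i-z_i)$ is a nonnegative even integer. This partial order is compatible with addition.

\begin{lemma}\label{lem:local}
Let $w\in\mathcal D$ and $1\le j<N$. Then $F_j$ changes only the $j$th height vector of~$w$. If $y$ is dominant and $y\succeq\mu^{j-1}(w)+w_{j+1}$, then $y\succeq\mu^j(F_jw)$.
\end{lemma}

\begin{proof}
Each height vector is determined by the entries at its abscissa, which gives the first claim. Put $\lambda=\mu^j(F_jw)$ and $z=\mu^{j-1}(w)+w_{j+1}$. Thus $z$ lists the heights obtained by turning every peak at $j$ into a valley and every valley at $j$ into a peak. If path $r$ has neither, then $z_r=\lambda_r$. Group the other paths into consecutive blocks according to their common height $h$ at $j-1$ and $j+1$.

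Suppose $h\ge1$, and let $x,u,\ell$ be as above for the box centered at $(j,h)$. The block consists of the paths below both upper neighbors and above both lower neighbors of this box. It has $u-x$ peaks and $x-\ell$ valleys, and the toggle exchanges these two numbers. So on this block $\lambda$ is the decreasing rearrangement of $z$. On the block with $h=0$, which comes last, the entries of $z$ are $-1$ and those of $\lambda$ are $1$.

It follows that $\lambda$ is reached from $z$ by moves of two kinds:
\begin{itemize}
\item replace $(h-1,h+1)$ by $(h+1,h-1)$ in positions $r,r+1$;
\item replace $-1$ by $1$ in position $r=m$.
\end{itemize}
A move adds $2$ to the $r$th partial sum and fixes the others. It therefore preserves the relation $y\succeq z$ unless the $r$th partial sums of $y$ and $z$ agree. In that case $y_r\le z_r<z_{r+1}\le y_{r+1}$ or $y_m\le z_m<0$, and both are impossible for dominant~$y$.
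\end{proof}

\begin{lemma}\label{lem:recognize}
Let $w\mapsto w'$ be a permutation of $\mathcal D$ such that $w'_j\succeq w_{j+1}$ for all $w$ and all $1\le j<N$. Then $w'=\Pro(w)$ for all $w$.
\end{lemma}

\begin{proof}
We show by induction on $j<N$ that $\mu^j(w')\succeq\mu^j(\Pro\,w)$. This is clear for $j=0$. For $j\ge1$ the induction hypothesis gives
\[
\mu^j(w')=\mu^{j-1}(w')+w'_j\succeq\mu^{j-1}(\Pro\,w)+w_{j+1}.
\]
The fan $F_{j-1}\cdots F_1w$ has $(j-1)$st height vector $\mu^{j-1}(\Pro\,w)$ and $(j+1)$st letter $w_{j+1}$. Lemma~\ref{lem:local} for this fan completes the induction.

Both maps permute $\mathcal D$, so $\sum_w\mu^j(w')=\sum_w\mu^j(\Pro\,w)$. Hence all these inequalities are equalities.
\end{proof}

\section{A deformed rotation}\label{sec:rotation}

\subsection{Brackets and noncrossing matchings}

For $r<m$, call a letter $a$ an \dfn{$r$-opener} if $(a_r,a_{r+1})=(+,-)$, an \dfn{$r$-closer} if $(a_r,a_{r+1})=(-,+)$, and \dfn{$r$-neutral} otherwise. Call it an $m$-opener if $a_m=+$, and an $m$-closer if $a_m=-$. When $r$ is understood, $\bar a$ denotes $a$ with entries $r$ and $r+1$ exchanged (for $r<m$), or with its last entry negated (for $r=m$). This operation exchanges openers and closers, and $a\succeq\bar a$ when $a$ is an opener.

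A word is \dfn{$r$-balanced} if its $r$-openers and $r$-closers form a correctly matched string of brackets. The matched pairs are its \dfn{arcs}. Among the first $j$ letters, openers outnumber closers by $(\mu^j_r-\mu^j_{r+1})/2$ if $r<m$, and by $\mu^j_m$ if $r=m$. So the fans are exactly the words of length $N$ that are $r$-balanced for every~$r$.

We take linear combinations of words over $\CC(t)$, and extend concatenation bilinearly. Put
\[
t_1=\dots=t_{m-1}=\tau:=-t^2,\qquad t_m=t.
\]
For an $r$-balanced word $w$, define
\[
[w]_r=\sum_{S}t_r^{|S|}\,w^S.
\]
Here $S$ runs over all sets of arcs of $w$, and $w^S$ is obtained by barring both ends of each arc in $S$. If $w$ starts with an opener $a$ whose partner is $b$, then $w=aybz$ with $y$ and $z$ balanced, and
\begin{equation}\label{eq:first}
[aybz]_r=a\,[y]_r\,b\,[z]_r+t_r\,\bar a\,[y]_r\,\bar b\,[z]_r.
\end{equation}

Attach to each letter the signed monomials
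\[
\phi(a)=\prod_{r\,:\,a_r=-1}t_rt_{r+1}\cdots t_m,\qquad
\theta(a)=\frac{\phi(-a)}{\phi(a)}=\prod_{r=1}^m(t_rt_{r+1}\cdots t_m)^{a_r}.
\]
If $a$ is an $r$-opener, then
\begin{equation}\label{eq:weights}
\phi(\bar a)=t_r\,\phi(a),\qquad\theta(a)=t_r^2\,\theta(\bar a).
\end{equation}

\begin{definition}
Let $W$ be the span of the words of length $N$ whose letters sum to zero. Let $K_r\subseteq W$ be the span of the vectors $[w]_r$, for the $r$-balanced words $w\in W$. Put
\[
I=K_1\cap\dots\cap K_m.
\]
The \dfn{deformed rotation} is the linear map $c\colon W\to W$ given by
\[
c(w_1w_2\cdots w_N)=\theta(w_1)\,w_2\cdots w_Nw_1.
\]
\end{definition}

\begin{lemma}\label{lem:c}
We have $c^N=1$ and $c(I)\subseteq I$.
\end{lemma}

\begin{proof}
The map $c^N$ multiplies $w$ by $\prod_j\theta(w_j)$, which is $1$ because the letters sum to zero. If $w_1$ is $r$-neutral, then $c[w]_r=\theta(w_1)[w_2\cdots w_Nw_1]_r$. Otherwise \eqref{eq:first} and~\eqref{eq:weights} give $c[aybz]_r=t_r\theta(\bar a)[y\bar bz\bar a]_r$. So $c$ preserves each $K_r$.
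\end{proof}

For $\xi\in\CC$, let $I_\xi$ be the complex vector space of values at $t=\xi$ of those vectors in $I$ that have no pole there.

\begin{lemma}\label{lem:special}
We have $\dim_\CC I_\xi=\dim I$. If $\xi\ne0$, then $c|_{t=\xi}$ preserves $I_\xi$, and the trace of its $k$th power on $I_\xi$ is $\tr(c^k\mid I)$.
\end{lemma}

\begin{proof}
Write a basis of $I$ as the rows of a matrix, and choose a maximal minor of least order at $\xi$. Change basis so that the corresponding submatrix is the identity. By Cramer's rule the new basis has no pole at $\xi$. The coordinates of any vector of $I$ in this basis are among its coefficients. Hence the basis specializes to a basis of $I_\xi$, and for $\xi\neq0$ the matrix of $c$ specializes to that of $c|_{t=\xi}$. Since $c^N=1$, the trace of $c^k$ is a sum of roots of unity and does not depend on $t$.
\end{proof}

\subsection{Promotion at \texorpdfstring{$t=0$}{t=0}}

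Let $\lead(u)$ be the term of lowest degree in the Laurent expansion of a vector $u$ at $t=0$. It is a power of $t$ times a complex combination of words. If some vectors $v_x$, indexed by distinct words $x$, satisfy $\lead(v_x)=x$, then for any $\gamma_x\in\CC(t)$ we have
\begin{equation}\label{eq:lt}
\lead\Bigl(\sum_x\gamma_xv_x\Bigr)=\lead\Bigl(\sum_x\gamma_xx\Bigr).
\end{equation}
This applies to the vectors $[w]_r$, for each $r$. Therefore \emph{the lowest term of a vector in $I$ involves only fans}.

\begin{lemma}\label{lem:lead}
Suppose that $u\in I$ and that $\lead(u)$ is a single fan $w$. Then $\lead(cu)$ is a single fan $w'$. It depends only on $w$, and $w'_j\succeq w_{j+1}$ for $1\le j<N$.
\end{lemma}

\begin{proof}
Write $u=\sum_aa\,u_a$, sorting words by their first letter. We claim that for each letter $a$,
\[
\lead(u_a)=\phi(a)\,x_a,
\]
where $x_a$ is a word that depends only on $w$ and $a$ and is letter by letter $\succeq w_2\cdots w_N$. The claim holds for the all-plus letter, which is $w_1$. Every letter arises from that one by creating minus signs in row $m$ and moving them up. So it suffices to pass from an $r$-opener $a$ to $\bar a$.

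Expand $u$ in the vectors that span $K_r$. A balanced word cannot start with the closer $\bar a$, so only the vectors $[ax]_r$ contribute to $u_a$ or $u_{\bar a}$. Let $\gamma_x$ be the coefficient of $[ax]_r$. Write $x=ybz$ as in~\eqref{eq:first}, and put $x^+=y\bar bz$. The map $x\mapsto x^+$ is injective, because $\bar b$ is the only unmatched opener of $x^+$. By \eqref{eq:first} and~\eqref{eq:lt},
\[
\lead(u_a)=\lead\Bigl(\sum_x\gamma_xx\Bigr),\qquad
\lead(u_{\bar a})=t_r\lead\Bigl(\sum_x\gamma_xx^+\Bigr).
\]
Hence $\lead(u_{\bar a})=t_r\phi(a)x_a^+=\phi(\bar a)x_a^+$. As $\bar b\succeq b$, the claim follows.

Now $cu=\sum_a\theta(a)\,u_a\,a$, and the summand indexed by $a$ has lowest term $\phi(-a)\,x_a\,a$. The factor $\phi(-a)$ is $1$ for the all-minus letter and is divisible by $t$ for every other letter. So $\lead(cu)$ is the word $w'=x_a\,a$ with $a$ the all-minus letter. It is a fan because $cu\in I$.
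\end{proof}

\begin{example}
For $m=2$, the steps $r=2,1,2$ lead from the all-plus letter to the all-minus letter. Each step bars both ends of the first arc of $a\,x_a$. For instance,
\[
w=\two{{+}{+}{+}{-}{-}{-}}{{+}{-}{+}{+}{-}{-}}\to
\two{{+}{+}{+}{-}{-}{-}}{{-}{+}{+}{+}{-}{-}}\to
\two{{-}{+}{+}{+}{-}{-}}{{+}{+}{+}{-}{-}{-}}\to
\two{{-}{+}{+}{+}{-}{-}}{{-}{+}{+}{-}{-}{+}}.
\]
Moving the first column to the end gives $w'=\two{{+}{+}{+}{-}{-}{-}}{{+}{+}{-}{-}{+}{-}}$.
\end{example}

\begin{thm}\label{thm:zero}
We have $\dim I\le\#\mathcal D$. If equality holds, then $\tr(c^k\mid I)=\#\Fix(\Pro^k)$ for all $k\ge0$.
\end{thm}

\begin{proof}
The space $I_0$ lies in the span of the fans, so Lemma~\ref{lem:special} gives the inequality. If equality holds, then each fan $w$ is $\lead(v_w)$ for some $v_w\in I$. By~\eqref{eq:lt} these vectors are independent, so they form a basis of $I$. Apply Lemma~\ref{lem:lead} $N$ times, starting from $v_w$. Since $c^N=1$, the $N$th iterate of $w\mapsto w'$ is the identity. So this map is a permutation, and by Lemma~\ref{lem:recognize} it is $\Pro$.

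Thus $\lead(cv_w)=\Pro(w)$. By~\eqref{eq:lt}, the matrix of $c$ in the basis $(v_w)$ has no pole at $t=0$, and its value there is the permutation matrix of $\Pro$. Now evaluate the constant $\tr(c^k\mid I)$ at $t=0$.
\end{proof}

\section{The symplectic group}\label{sec:symplectic}

\subsection{Constructing vectors in \texorpdfstring{$I$}{I}}

Let $u_0$ be the concatenation of $n$ copies of $\sum_a\phi(a)\,a\,(-a)$, where the sum is over all letters. Fix $r$. The term of a neutral letter $a$ is $\phi(a)[a\,(-a)]_r$. By~\eqref{eq:weights}, the terms of an opener $a$ and of $\bar a$ also add up to $\phi(a)[a\,(-a)]_r$. Since $[x]_r[y]_r=[xy]_r$, we conclude that $u_0\in I$.

To produce more vectors, read words row by row. Then $W=U^{\otimes m}$, where $U$ is spanned by the rows with $n$ plus signs and $n$ minus signs. Fix $1\le j<N$. Define operators $X,D,E$ on $U$ that act on entries $j$ and $j+1$ as follows:
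\[
\begin{array}{c|cccc}
 & ({+}{-}) & ({-}{+}) & ({+}{+}) & ({-}{-})\\ \hline
X & ({-}{+}) & ({+}{-}) & 0 & 0\\
D & \tau^{-1}({+}{-}) & \tau\,({-}{+}) & ({+}{+}) & ({-}{-})\\
E & t^{-1}({+}{-})+({-}{+}) & ({+}{-})+t\,({-}{+}) & 0 & 0
\end{array}
\]
Since $\tau=-t^2$, we have $E=X+(1-D)/(t+t^{-1})$. Put
\[
C_j=\sum_{s=1}^mD^{\otimes(s-1)}\otimes E\otimes1^{\otimes(m-s)}.
\]

\begin{lemma}\label{lem:C}
Each $C_j$ preserves $I$.
\end{lemma}

\begin{proof}
We show that $C_j$ preserves $K_r$. This space is defined by a condition on rows $r$ and $r+1$ alone, or on row $m$ alone if $r=m$. Any operator on the other rows preserves it, so we discard those rows. There remain one opener $\mathsf L$, one closer $\mathsf R$, and, if $r<m$, two neutral letters $\mathsf P=\two{+}{+}$ and $\mathsf M=\two{-}{-}$.

Let $\ucup=\mathsf{LR}+t_r\mathsf{RL}$. Let $\ucap$ be the linear form with $\ucap(\mathsf{LR})=1$ and $\ucap(\mathsf{RL})=t_r$ that vanishes on all other two-letter words. Inserting $\ucup$ into a vector $[w]_r$ adds an arc and gives a vector of the same form.

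Applying $\ucap$ at two adjacent positions of $[w]_r$ gives a multiple of a vector of the same form. Indeed, the result is zero if either position is neutral. If the two positions form an arc, that arc is deleted and we gain a factor $1+t_r^2$. In the remaining case, note that $\ucap$ and each arc have coefficient matrix $A=\left(\begin{smallmatrix}0&1\\t_r&0\end{smallmatrix}\right)$. The partners of the two positions are left with coefficient matrix $A^3$, $(A^2)^{\mathsf T}A$, or $A(A^2)^{\mathsf T}$, according as they lie on opposite sides, both to the right, or both to the left. All three equal $t_rA$, because $A^2=t_r$. So we gain a factor $t_r$, and the two arcs are spliced into one, which crosses no other arc.

If $r=m$, each summand of $C_j$ acts on row $m$ as $1$ or as $E$. The operator $E$ is $t^{-1}$ times a cap followed by a cup, so we are done.

If $r<m$, combine the summands $s=r$ and $s=r+1$. Then rows $r$ and $r+1$ are acted on by $1\otimes1$, by $D\otimes D$, or by
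\[
E\otimes1+D\otimes E=G+\frac{1-D\otimes D}{t+t^{-1}},\qquad\text{where } G=X\otimes1+D\otimes X.
\]
The operator $D\otimes D$ scales a word by a factor that depends only on its column sums, so $[w]_r$ is an eigenvector. By the table, $G$ acts on letters $j$ and $j+1$ by
\begin{align*}
&\mathsf{PM}\mapsto\tau^{-1}\ucup,\qquad \mathsf{MP}\mapsto\ucup,\qquad \mathsf{PP}\mapsto0,\qquad\mathsf{MM}\mapsto0,\\
&ab\mapsto ba\quad\text{if exactly one of $a,b$ is neutral},\\
&ab\mapsto\ucap(ab)\,(\mathsf{MP}+\tau^{-1}\mathsf{PM})\quad\text{if neither is neutral}.
\end{align*}
All words in $[w]_r$ have the same neutral letters in the same places, so they fall under the same case. In each case $G[w]_r\in K_r$.
\end{proof}

\subsection{The cyclic action at \texorpdfstring{$t=-\ii$}{t=-i}}

In this subsection we set $t=-\ii$ and work over $\CC$. Then $\tau=1$ and $D=1$, so all rows are treated alike:
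\begin{equation}\label{eq:rows}
u_0=p^{\otimes m},\qquad C_j=\sum_{s=1}^m1^{\otimes(s-1)}\otimes E\otimes1^{\otimes(m-s)},\qquad c=\rho^{\otimes m}.
\end{equation}
Here $p$ is the concatenation of $n$ copies of $({+}{-})-\ii({-}{+})$. The map $\rho$ moves the first entry of a row to the end, with a factor $-\ii$ if that entry is a plus and $\ii$ if it is a minus.

\begin{lemma}\label{lem:sp}
The space $I_{-\ii}$ has a subspace $V$ that carries the irreducible representation of $\mathrm{Sp}_{2n-2}(\CC)$ with highest weight $(m,\dots,m)$. The map $c$ acts on $V$ as $\zeta^{m\binom n2}\sigma$, where $\sigma\in\mathrm{Sp}_{2n-2}(\CC)$ has eigenvalues $\zeta^{\pm1},\dots,\zeta^{\pm(n-1)}$.
\end{lemma}

\begin{proof}
Identify $U$ with $\bigwedge^n\CC^N$, sending the row with plus signs in positions $j_1<\dots<j_n$ to $e_{j_1}\wedge\dots\wedge e_{j_n}$. Put $f_j=\ii^je_j$ for $1\le j\le N$, and put $\beta_j=f_j-f_{j+1}$, reading subscripts modulo $N$. Let $H$ be the span of the $\beta_j$. The only relation among them is $\sum_j\beta_j=0$, so
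\[
\langle\beta_j,\beta_l\rangle=\delta_{l,j+1}-\delta_{l,j-1}
\]
defines an alternating form on $H$. Its radical is spanned by $v=\beta_1+\beta_3+\dots+\beta_{N-1}$. Thus $\bar H=H/\CC v$ is a symplectic space of dimension $2n-2$. The map $x\mapsto v\wedge x$ identifies $\bigwedge^{n-1}\bar H$ with a subspace $Y\subseteq U$. In this way $\mathrm{Sp}(\bar H)$ acts on $Y^{\otimes m}\subseteq W$. We examine the three items of~\eqref{eq:rows} in turn.

\emph{The vector $u_0$.} For $1\le j<N$ we have $\beta_j=\ii^j(e_j-\ii e_{j+1})$. So $p$ is a nonzero multiple of
\[
\beta_1\wedge\beta_3\wedge\dots\wedge\beta_{N-1}=v\wedge\beta_3\wedge\dots\wedge\beta_{N-1}.
\]
The vectors $\beta_3,\beta_5,\dots,\beta_{N-1}$ form a basis of a Lagrangian subspace of $\bar H$. Hence $p\in Y$ is a highest weight vector of weight $(1,\dots,1)$, for a Borel subgroup stabilizing that subspace. Therefore $u_0=p^{\otimes m}$ generates an irreducible submodule $V\subseteq Y^{\otimes m}$ with highest weight $(m,\dots,m)$.

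\emph{The operators $C_j$.} For $1\le j<N$, let $T_j$ be the endomorphism of $\CC^N$ with $e_j\mapsto\ii e_j+e_{j+1}$ and $e_{j+1}\mapsto e_j-\ii e_{j+1}$ that kills the other basis vectors. It has trace zero, so as a derivation it kills $e_j\wedge e_{j+1}$. Comparison with the table shows that this derivation of $\bigwedge^n\CC^N$ is~$E$. We have $T_jf_j=T_jf_{j+1}=\ii\beta_j$, and so
\[
T_jx=\ii\langle\beta_j,x\rangle\beta_j\qquad(x\in H).
\]
Thus $T_j$ kills $v$ and induces an element of $\mathfrak{sp}(\bar H)$, whose action on $Y^{\otimes m}$ is $C_j$.

These elements generate $\mathfrak{sp}(\bar H)$. To see this, put $S(x,y)=\langle x,\cdot\rangle y+\langle y,\cdot\rangle x$. The maps $S(\beta_j,\beta_l)$ with $1\le j\le l<N$ span $\mathfrak{sp}(\bar H)$, and $T_j=\frac{\ii}{2}S(\beta_j,\beta_j)$. For $T\in\mathfrak{sp}(\bar H)$ we have $[T,S(x,y)]=S(Tx,y)+S(x,Ty)$. So for $1\le j\le l\le N-2$, the commutator $[T_{l+1},S(\beta_j,\beta_l)]$ is a nonzero multiple of $S(\beta_j,\beta_{l+1})$. Induction on $l$ gives all the spanning maps.

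The space $I_{-\ii}$ contains $u_0$. It is stable under the $C_j$ by Lemma~\ref{lem:C}, since they have no pole at $t=-\ii$. Hence it contains $V$.

\emph{The map $c$.} Define $\sigma f_j=f_{j-1}$. Then $\sigma\beta_j=\beta_{j-1}$ and $\sigma v=-v$, so $\sigma$ induces an element of $\mathrm{Sp}(\bar H)$. Its eigenvalues on $\CC^N$ are all the $N$th roots of unity. Passing to $\bar H$ removes the eigenvalues $1$ and $-1$.

We have $\sigma e_j=\ii^{-1}e_{j-1}$ for $j>1$, and $\sigma e_1=(-1)^n\ii^{-1}e_N$. Moving $e_N$ to the end of a wedge product costs a sign $(-1)^{n-1}$. So $\bigwedge^n\sigma$ rotates a row, with a factor $-\ii^{-n}$ if the row starts with a plus and $\ii^{-n}$ otherwise. That is, $\rho=\ii^{n+1}\bigwedge^n\sigma$. Because $\sigma v=-v$, the map $\rho$ acts on $Y\cong\bigwedge^{n-1}\bar H$ as $\ii^{n-1}\sigma=\zeta^{\binom n2}\sigma$. Taking the $m$th tensor power finishes the proof.
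\end{proof}

\subsection{The character computation}

By Weyl's formula~\cite[\S24.2]{FH}, the character of $V$ at an element with eigenvalues $z_1^{\pm1},\dots,z_{n-1}^{\pm1}$ is the Laurent polynomial
\[
\chi(z_1,\dots,z_{n-1})=\frac{\det(z_j^{m+i}-z_j^{-m-i})}{\det(z_j^{i}-z_j^{-i})},\qquad 1\le i,j\le n-1.
\]
At $z_j=q^j$, both determinants are instances of the denominator formula
\[
\det(x_i^j-x_i^{-j})=\pm\prod_ix_i^{1-n}\prod_{i<j}(x_i-x_j)\prod_{i\le j}(1-x_ix_j),
\]
with $x_i=q^{m+i}$ and $x_i=q^i$ respectively. Dividing, we recover Proctor's identity~\cite{Pro90}:
\begin{equation}\label{eq:char}
q^{m\binom n2}\chi(q,q^2,\dots,q^{n-1})=\Omega(q).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:char}, $\Omega(q)$ is a Laurent polynomial with nonnegative integer coefficients. It has no pole at $0$, so it is a polynomial. Lemmas~\ref{lem:sp} and~\ref{lem:special}, Theorem~\ref{thm:zero}, and~\eqref{eq:count} give
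\[
\Omega(1)=\dim V\le\dim I_{-\ii}=\dim I\le\#\mathcal D=\Omega(1).
\]
So $I_{-\ii}=V$, and equality holds in Theorem~\ref{thm:zero}. Using also Lemma~\ref{lem:conj} and~\eqref{eq:char}, we obtain
\[
\#\Fix(\Row^k)=\#\Fix(\Pro^k)=\tr(c^k\mid I)=\zeta^{km\binom n2}\chi(\zeta^k,\dots,\zeta^{(n-1)k})=\Omega(\zeta^k).
\]
For $k=2n$ this says that every element is fixed.
\end{proof}

\section{Future directions}\label{sec:future}

\subsection{Canonical bases}

Gao, Lam, and Xu~\cite{GLX} conjecture that the coordinate ring of the space of electrical networks has a canonical basis in every degree. Our proof bypasses that conjecture and does not settle it. It does suggest where to look. The equality $I_{-\ii}=V$ exhibits a symplectic representation as a specialization of quantum spin invariants, which accounts for the coincidence of dimensions between types $B$ and $C$ discussed in~\cite[\S5]{HKP}. Does a canonical basis of $I$ specialize at $t=-\ii$ to the dual of an electrical canonical basis? For $m=2$, Kogan~\cite{Kog} relates $\mathrm{Sp}_4$-invariant tensors to double groves, which offers a first test.

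\subsection{Other posets}

The limit $t\to0$ used little about letters beyond the fact that each one is an opener, a closer, or neutral for each $r$. The weights of any minuscule representation have this property. Which other cases of Conjecture~\ref{conj:main} can be reached by changing the alphabet?

\begin{thebibliography}{99}

\bibitem{AST} D.~Armstrong, C.~Stump, and H.~Thomas. A uniform bijection between nonnesting and noncrossing partitions. \emph{Trans. Amer. Math. Soc.} 365 (2013).

\bibitem{BGKT} B.~Bychkov, V.~Gorbounov, A.~Kazakov, and D.~Talalaev. Electrical networks, Lagrangian Grassmannians, and symplectic groups. \emph{Mosc. Math. J.} 23 (2023).

\bibitem{EP} D.~Einstein and J.~Propp. Combinatorial, piecewise-linear, and birational homomesy for products of two chains. \emph{Algebr. Comb.} 4 (2021).

\bibitem{FK} I.~Frenkel and M.~Khovanov. Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$. \emph{Duke Math. J.} 87 (1997).

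\bibitem{FH} W.~Fulton and J.~Harris. \emph{Representation Theory: A First Course}. Springer, 1991.

\bibitem{GLX} Y.~Gao, T.~Lam, and Z.~Xu. Electrical networks and the grove algebra. \emph{Canad. J. Math.} 77 (2025).

\bibitem{Hop} S.~Hopkins. Order polynomial product formulas and poset dynamics. In \emph{Open Problems in Algebraic Combinatorics}, Proc. Sympos. Pure Math. 110, AMS, 2024.

\bibitem{HKP} S.~Hopkins, J.~Kim, and S.~Pfannerer. Cyclic sieving for staircase plane partitions via crystals and electrical networks. arXiv:2607.14028, 2026.

\bibitem{JL} J.~Johnson and R.~I. Liu. Plane partitions and rowmotion on rectangles and trapezoids. Preprint, 2023.

\bibitem{Kas} M.~Kashiwara. On crystal bases of the $q$-analogue of universal enveloping algebras. \emph{Duke Math. J.} 63 (1991).

\bibitem{Kog} D.~Kogan. Electrical networks and symplectic invariants. arXiv:2610.07539, 2026.

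\bibitem{Kra} C.~Krattenthaler. The major counting of nonintersecting lattice paths and generating functions for tableaux. \emph{Mem. Amer. Math. Soc.} 115 (1995).

\bibitem{Lam} T.~Lam. Electroid varieties and a compactification of the space of electrical networks. \emph{Adv. Math.} 338 (2018).

\bibitem{LP} T.~Lam and P.~Pylyavskyy. Electrical networks and Lie theory. \emph{Algebra Number Theory} 9 (2015).

\bibitem{PPSS} J.~Pappe, S.~Pfannerer, A.~Schilling, and M.~C. Simone. Promotion and growth diagrams for fans of Dyck paths and vacillating tableaux. \emph{J. Algebra} 655 (2024).

\bibitem{PRW} S.~Pfannerer, M.~Rubey, and B.~W. Westbury. Promotion on oscillating and alternating tableaux and rotation of matchings and permutations. \emph{Algebr. Comb.} 3 (2020).

\bibitem{Pro88} R.~A. Proctor. Odd symplectic groups. \emph{Invent. Math.} 92 (1988).

\bibitem{Pro90} R.~A. Proctor. New symmetric plane partition identities from invariant theory work of De Concini and Procesi. \emph{European J. Combin.} 11 (1990).

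\bibitem{RSW} V.~Reiner, D.~Stanton, and D.~White. The cyclic sieving phenomenon. \emph{J. Combin. Theory Ser. A} 108 (2004).

\bibitem{Rho} B.~Rhoades. Cyclic sieving, promotion, and representation theory. \emph{J. Combin. Theory Ser. A} 117 (2010).

\bibitem{RW} M.~Rubey and B.~W. Westbury. Combinatorics of symplectic invariant tensors. \emph{DMTCS Proc.} FPSAC 2015, 285--296.

\bibitem{Rush} D.~B Rush. Quiver bases of Cartan squares of minuscule representations. arXiv:2609.29475, 2026.

\bibitem{RS} D.~B Rush and X.~Shi. On orbits of order ideals of minuscule posets. \emph{J. Algebraic Combin.} 37 (2013).

\bibitem{SW} J.~Striker and N.~Williams. Promotion and rowmotion. \emph{European J. Combin.} 33 (2012).

\bibitem{Wen} H.~Wenzl. Dualities for spin representations. arXiv:2005.11299, 2020.

\bibitem{Wes16} B.~W. Westbury. Invariant tensors and the cyclic sieving phenomenon. \emph{Electron. J. Combin.} 23 (2016).

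\bibitem{Wes19} B.~W. Westbury. Interpolating between promotion and the long cycle. arXiv:1906.07146, 2019.

\end{thebibliography}

\end{document}
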